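\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TGR}{\textsc{Simple TGR}}

\title{Short proofs for temporal graph realization from fastest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a matrix $D$ and a period $\Delta$, the \emph{periodic temporal graph realization} problem asks for a graph, with each edge available once per period, whose fastest travel times are the entries of~$D$. Klobas, Mertzios, Molter, and Spirakis proved that the problem is fixed-parameter tractable for the feedback edge number $k$ of the underlying graph, and W[1]-hard for its feedback vertex number.

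We give short, elementary proofs of both statements, and each proof yields more. Our algorithm writes down $k^{O(k)}$ labelings and tests them, without using integer programming. Our reduction shows NP-hardness already when the underlying graph has a vertex cover of size seven and no entry of $D$ exceeds three.
\end{abstract}

\noindent\textbf{Keywords:} periodic temporal graph, fastest path, graph realization, feedback edge number, vertex cover number.

\section{Introduction}

A \emph{graph realization} problem starts from a list of measurements and asks for a graph that produces them. If the measurements are all the distances of an unweighted graph, no search is needed: the pairs at distance one are the edges, and it only remains to check the other entries~\cite{HY}. Klobas, Mertzios, Molter, and Spirakis~\cite{KMMS} posed the same question for travel times in a network with a periodic timetable. The edges can still be read off the input, but the timetable has to be found.

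\begin{definition}[periodic temporal graph]
Let $G=(V,E)$ be a graph and let $\Delta$ be a positive integer. A \emph{labeling} is a map $\lambda\colon E\to\{1,\dots,\Delta\}$. In the \emph{periodic temporal graph} $(G,\lambda,\Delta)$, an edge $e$ is available at the times $\lambda(e)+i\Delta$ for integers $i\ge0$.
\end{definition}

\begin{definition}[fastest temporal path]
A \emph{temporal path} traverses the edges of a path of $G$ at times $t_1<\dots<t_p$ at which they are available. Its \emph{duration} is $t_p-t_1+1$. It is \emph{fastest} if no temporal path with the same start and destination has smaller duration.
\end{definition}

We say that $\lambda$ \emph{realizes} a matrix $D$ if, for all vertices $u\neq v$, a fastest temporal path from $u$ to $v$ has duration $D_{u,v}$. Diagonal entries are zero by convention.

\begin{quote}
\textsc{Simple periodic Temporal Graph Realization} (\TGR)\\[2pt]
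\textbf{Input:} An $n\times n$ integer matrix $D$ and a positive integer $\Delta$.\\
\textbf{Question:} Is $D$ realized by some labeling, with period $\Delta$, of some graph on $n$ vertices?
\end{quote}

The edges of any solution are exactly the pairs $uv$ with $D_{u,v}=1$. They form the \emph{underlying graph} $G$ of the instance. The main result of~\cite{KMMS} is that \TGR\ is fixed-parameter tractable (FPT) for the feedback edge number of $G$, and W[1]-hard for the feedback vertex number of~$G$.

\paragraph{Our contribution.}
We reprove both halves of this result (Corollary~\ref{cor:main}). The only external theorem we use is the NP-hardness of 2-coloring 3-uniform hypergraphs.

For the hardness half, we show that \TGR\ is NP-hard when $G$ has vertex cover number at most $7$ and all entries of $D$ are at most $3$ (Theorem~\ref{thm:hard}). With such entries, the whole argument concerns paths with two or three edges. In particular, we need no intermediate non-periodic problem and no arithmetic encoding of vertices by labels.

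For the algorithmic half, we solve \TGR\ in time $k^{O(k)}N^{O(1)}$, where $k$ is the feedback edge number and $N$ is the size of the input in binary (Theorem~\ref{thm:fpt}). The algorithm of~\cite{KMMS} makes twelve kinds of guesses, determines a fastest path for every pair of vertices by a case analysis, and then applies Lenstra's algorithm for integer programming. Our point is that \emph{the fastest paths need not be identified}. We guess only the order of the labels on $O(k)$ edges. The requirement that no path is too fast then becomes a system of difference constraints in $O(k)$ variables. The requirement that some path is fast enough says that certain constraints are tight, and it is preserved when further constraints become tight. So it suffices to try the solutions determined by a spanning tree of tight constraints.

\paragraph{Related work.}
Several of our ingredients come from~\cite{KMMS}: travel delays, the algorithm for trees, the separation of the pendant trees from the rest of the graph, the first step of Lemma~\ref{lem:pendant}, and the guess of an order of labels. That paper also propagates labels along paths of degree-two vertices; in Lemma~\ref{lem:two} we do this from a single row of $D$. Four of the vertices in our reduction supply default connections, as the connector and infinity gadgets do there.

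The closest hardness result is due to Cauvi, Morawietz, and Viennot~\cite{CMV}. With a shorter reduction than that of~\cite{KMMS}, they proved W[1]-hardness for the vertex cover number plus the largest entry of~$D$. We credit to them the idea of letting one vertex of the cover serve many pairs in separate time windows. Theorem~\ref{thm:hard} strengthens their result to NP-hardness for constant values of both parameters. Our reduction is in essence about covering a bipartite graph by star forests, a task whose hardness is known in other forms~\cite{HMS,GO}.

Erlebach, Morawietz, and Wolf~\cite{EMW} allowed several labels per edge, and gave FPT algorithms for the parameter $n$ and for the vertex cover number plus $\Delta$. Mertzios, Molter, Morawietz, and Spirakis~\cite{MMMS} treated upper bounds on durations in trees by combining mixed integer programming with total unimodularity. The spanning tree structure of extreme solutions of difference constraints, which underlies Lemma~\ref{lem:tight}, is classical in network optimization~\cite{AMO} and is also used in periodic timetabling~\cite{NO}. Bounding the number of paths by the feedback edge number is likewise standard; see~\cite{CHMZ} for the temporal setting.

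\paragraph{Preliminaries and notation.}
All congruences are modulo $\Delta$. We assume that $D$ has zero diagonal and positive entries elsewhere, that its entries equal to $1$ are placed symmetrically, and that $G$ is connected. Otherwise the answer is no. The feedback edge number of $G$ is then $k=|E|-|V|+1$.

Two distinct edges are \emph{incident} if they share a vertex. For a labeling $\lambda$ and edges $e,f$, define
\[
\tau(e,f)\in\{1,\dots,\Delta\}\quad\text{and}\quad \delta(e,f)\in\{0,\dots,\Delta-1\}
\quad\text{by}\quad \tau(e,f)\equiv\delta(e,f)\equiv\lambda(f)-\lambda(e).
\]
For incident edges, the \emph{travel delay} $\tau(e,f)$ is the time from an appearance of $e$ to the next strictly later appearance of $f$. Hence the least duration in which a path with edges $e_1,\dots,e_p$ can be traversed is
\[
1+\sum_{i=1}^{p-1}\tau(e_i,e_{i+1}).
\]
We call this number the duration of the path. It does not change if a constant is added to all labels modulo $\Delta$.

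There are at most $2^k$ paths between two vertices $u,v$. Indeed, fix a spanning tree. The edge set of a $u$--$v$ path is the symmetric difference of the $u$--$v$ path in the tree and the fundamental cycles of the non-tree edges that it uses. Thus we can list all paths of $G$, and test whether a given labeling realizes $D$, in time $2^kN^{O(1)}$.

\paragraph{Organization of the paper.}
Section~\ref{sec:hard} contains the reduction. Section~\ref{sec:algo} contains the algorithms, first for trees and then for small feedback edge number. Section~\ref{sec:concl} lists some remaining questions.

\section{Hardness result for \TGR}\label{sec:hard}

\begin{theorem}\label{thm:hard}
\TGR\ is NP-hard even if the underlying graph has a vertex cover of size $7$ and all entries of $D$ are at most $3$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Monotone NAE 3-SAT}, that is, from 2-coloring 3-uniform hypergraphs, which is NP-hard~\cite{Lov}. The input is a nonempty family of clauses, each a set of three variables. The question is whether some truth assignment gives every clause both a true and a false variable.

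\medskip\noindent\textbf{Demand graph.}
We first build an auxiliary bipartite graph $B$ with sides $L$ and $R$.
\begin{itemize}
\item Each variable $x$ has two \emph{literal vertices} $x^T\in L$ and $x^F\in R$, joined by a \emph{variable edge}.
\item Each clause $c$ has two \emph{clause vertices} $c^T\in R$ and $c^F\in L$. For each $x\in c$, we join $c^T$ to $x^T$ and $c^F$ to $x^F$.
\item Each literal vertex $\ell$ has two \emph{guards} $\ell_1,\ell_2$ on the opposite side, joined only to $\ell$.
\end{itemize}

\noindent\textbf{Underlying graph.}
The graph $G$ consists of the independent set $L\cup R$ and the clique
\[
K=\{h_0,h_1,h_2,p_L,p_R,q_L,q_R\}.
\]
Every vertex on side $S\in\{L,R\}$ is adjacent to $p_S$ and $q_S$. Every literal vertex and every clause vertex is adjacent to $h_0,h_1,h_2$. Every guard $\ell_j$ is adjacent to $h_j$. There are no other edges, so $K$ is a vertex cover.

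\medskip\noindent\textbf{Duration matrix.}
Let $\Delta=3|V(B)|$. For $u\ne v$, let
\[
D_{u,v}=\begin{cases}
1&\text{if $uv\in E(G)$,}\\
2&\text{if $uv\notin E(G)$ and one of $u,v$ lies in $K$,}\\
2&\text{if $u\in L$, $v\in R$, and $uv\in E(B)$,}\\
3&\text{otherwise.}
\end{cases}
\]
The construction takes polynomial time. Note that a path has duration $2$ exactly if it has the form $(u,z,v)$ with $\lambda(zv)\equiv\lambda(zu)+1$. We show that $D$ is realizable if and only if the clauses can be satisfied.

\medskip\noindent$(\Rightarrow)$:
Let $\lambda$ realize $D$. For every edge $uv$ of $B$ with $u\in L$ and $v\in R$, some path $(u,z,v)$ has duration $2$. All common neighbors of $u$ and $v$ lie in $\{h_0,h_1,h_2\}$, so $z=h_j$ for some $j$. We color $uv$ with one such $j$. The edge $\ell\ell_j$ necessarily receives color $j$.

\emph{If a three-edge path of $B$ is monochromatic, then its ends are adjacent in $B$.} To see this, write the path as $(u,v,u',v')$ with $u,u'\in L$, and let $j$ be its color. Then
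\[
\lambda(h_ju)+1\equiv\lambda(h_jv)\equiv\lambda(h_ju')+1\equiv\lambda(h_jv').
\]
So $(u,h_j,v')$ has duration $2$. Hence $D_{u,v'}\le2$, which means that $uv'\in E(B)$.

We apply this fact to three paths whose ends are not adjacent in $B$.
\begin{enumerate}
\item Every variable edge $x^Tx^F$ has color $0$. If it had color $j\in\{1,2\}$, then $(x^T_j,x^T,x^F,x^F_j)$ would be monochromatic.
\item Every clause vertex $w$ has an edge of color $0$. Otherwise two of its three edges, say $w\ell$ and $w\ell'$, would share a color $j\in\{1,2\}$, and $(\ell_j,\ell,w,\ell')$ would be monochromatic.
\item There are no variable $x$ and clauses $c,d$ such that $x^Tc^T$ and $x^Fd^F$ are both edges of color~$0$. Otherwise $(c^T,x^T,x^F,d^F)$ would be monochromatic, by item~1.
\end{enumerate}
Set $x$ to true exactly if $x^T$ has an edge of color $0$ to a clause vertex. By items 2 and 3, the vertex $c^T$ exhibits a true variable of $c$, and $c^F$ exhibits a false one.

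\medskip\noindent$(\Leftarrow)$:
Take a satisfying assignment. Select $x^T$ if $x$ is true and $x^F$ otherwise. Give color $0$ to the variable edges and color $j$ to each edge $\ell\ell_j$. At each clause vertex, use each of the colors $0,1,2$ once, with color $0$ on an edge to a selected literal vertex.

Let $B_j$ be the spanning subgraph of $B$ formed by the edges of color $j$. Every edge of $B_j$ has an endpoint of degree one in $B_j$: a clause vertex, a guard, or, for a variable edge, the unselected literal vertex. So the components of $B_j$ are stars or single vertices. Number them $1,2,\dots$, using at most $|V(B)|$ numbers. If $v$ lies in the $i$th component of $B_j$ and is adjacent to $h_j$ in $G$, set
\[
\lambda(h_jv)=3i-2\ \text{ for $v\in L$},\qquad \lambda(h_jv)=3i-1\ \text{ for $v\in R$}.
\]
For $v$ on side $S$, set $\lambda(vp_S)=1$ and $\lambda(vq_S)=3$. All edges inside $K$ get label $2$.

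Adjacent pairs have duration $1$, and all other pairs have duration at least $2$. If a vertex $v$ on side $S$ is not adjacent to $z\in K$, then $(v,p_S,z)$ and $(z,q_S,v)$ have duration $2$, as required.

It remains to consider distinct vertices $u$ on side $S$ and $v$ on side $S'$, where possibly $S=S'$. The path $(u,p_S,q_{S'},v)$ has duration $3$. A path $(u,z,v)$ of duration $2$ must have $z=h_j$ for some $j$, because at every other vertex of $K$ all edges to $L\cup R$ carry the same label. Since $3$ divides $\Delta$, the congruence $\lambda(h_jv)\equiv\lambda(h_ju)+1$ holds exactly if $u\in L$ and $v\in R$ lie in the same component of $B_j$. That component is a star, so this means $uv\in E(B_j)$. Conversely, every edge of $B$ lies in some $B_j$, and then both its ends are adjacent to $h_j$. Therefore a path of duration $2$ from $u$ to $v$ exists exactly if $D_{u,v}=2$, and $\lambda$ realizes $D$.
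\end{proof}

\section{Algorithms for \TGR}\label{sec:algo}

\subsection{Polynomial-time algorithm for trees}\label{sec:tree}

If $ux$ and $xv$ are distinct bridges, then $(u,x,v)$ is the only path from $u$ to $v$. This gives the following.

\begin{observation}\label{obs:bridge}
If $\lambda$ realizes $D$ and $ux$, $xv$ are distinct bridges, then $\tau(ux,xv)=D_{u,v}-1$.
\end{observation}

In a tree we may give one edge the label $1$, and Observation~\ref{obs:bridge} then determines all other labels. We test the resulting labeling. This is the algorithm of~\cite{KMMS} for the case $k=0$.

\subsection{FPT-algorithm for feedback edge number}

\begin{theorem}\label{thm:fpt}
\TGR\ can be solved in time $k^{O(k)}N^{O(1)}$, where $k\ge1$ is the feedback edge number of the underlying graph. For a yes-instance, the algorithm outputs a realization.
\end{theorem}

Together with Theorem~\ref{thm:hard}, this gives the main result of~\cite{KMMS}.

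\begin{corollary}\label{cor:main}
\TGR\ is
\begin{itemize}
\item in FPT for the feedback edge number, and so for every larger parameter, such as the maximum leaf number;
\item W[1]-hard for the feedback vertex number, and for every smaller parameter, such as treewidth, degeneracy, cliquewidth, distance to chordal graphs, and distance to outerplanar graphs.
\end{itemize}
\end{corollary}

\begin{proof}
The first item is Theorem~\ref{thm:fpt} together with Section~\ref{sec:tree}. The instances of Theorem~\ref{thm:hard} have feedback vertex number at most $7$, so every parameter in the second item is bounded on them. Since \textsc{Clique} is in NP, it reduces to these instances in polynomial time. The parameter of the output is bounded, so this is a parameterized reduction.
\end{proof}

The rest of this section proves Theorem~\ref{thm:fpt}.

\subsubsection{Preprocessing of the input}

Let $H$ be the graph that remains after repeatedly deleting vertices of degree one from $G$. We call the edges of $H$ \emph{core edges} and the other edges \emph{pendant edges}. The pendant edges are bridges, and they form trees that each meet $H$ in one vertex. Hence every path between two vertices of $H$ lies in $H$. The graph $H$ is connected, has minimum degree at least two, and satisfies
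\[
\sum_{x\in V(H)}(\deg_H(x)-2)=2k-2 .
\]

Fix $s\in V(H)$ and call $D_{s,v}$ the \emph{height} of $v$. In a realization, every vertex before $v$ on a fastest $s$--$v$ path has smaller height than $v$, because a proper initial part of a path has smaller duration than the path. So we reject unless every $v\in V(H)\setminus\{s\}$ has a neighbor of smaller height in~$H$. We choose one such neighbor as the \emph{parent} of $v$. This defines a spanning tree $T$ of $H$ rooted at $s$.

Let $W$ be the set of endpoints of the $k$ core edges outside $T$. Let $U$ consist of $s$, the vertices of degree at least three in $H$, the vertices of $W$, and the parents of the vertices of $W$. Then $|U|\le1+(2k-2)+4k<6k$. Finally, let $I$ be the set of core edges with an endpoint in $U$. Its size $r$ satisfies
\[
r\le\sum_{x\in U}\deg_H(x)\le 2|U|+2k-2<14k .
\]

\subsubsection{Properties of realizations}

In the next two lemmas, $\lambda$ is any realization of $D$.

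\begin{lemma}\label{lem:two}
Every $x\in V(H)\setminus U$ has exactly two neighbors in $H$, namely its parent $u$ and a child~$v$. They satisfy $\tau(ux,xv)=D_{s,v}-D_{s,x}$.
\end{lemma}

\begin{proof}
The first statement holds because $x\neq s$, $\deg_H(x)=2$, and $x\notin W$. Also $v\notin W$, since the parent of $v$ is not in $U$. Thus all core edges at $x$ and at $v$ belong to $T$. So each of these two vertices has its parent as its only neighbor of smaller height in $H$.

A fastest $s$--$x$ path therefore ends with $ux$, and it avoids the higher vertex $v$. Appending $xv$ gives $D_{s,v}\le D_{s,x}+\tau(ux,xv)$. A fastest $s$--$v$ path ends with $xv$, and the edge before that must be $ux$. Removing $xv$ gives $D_{s,x}\le D_{s,v}-\tau(ux,xv)$.
\end{proof}

For each pendant edge $e=ux$ with $x\in V(H)$, we fix neighbors $y$ and $y'$ of $x$ in $H$ that minimize $D_{u,y}$ and $D_{y',u}$, respectively. We write $e^+=xy$ and $e^-=xy'$. These choices depend only on $D$.

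\begin{lemma}\label{lem:pendant}
With this notation, every core edge $f$ at $x$ satisfies
\[
\tau(e,f)=D_{u,y}-1+\delta(e^+,f)
\qquad\text{and}\qquad
\tau(f,e)=D_{y',u}-1+\delta(f,e^-).
\]
\end{lemma}

\begin{proof}
A fastest $u$--$y$ path starts with $e$ and continues with some core edge $xz$. By the choice of $y$,
\[
D_{u,y}\ \ge\ 1+\tau(e,xz)\ \ge\ D_{u,z}\ \ge\ D_{u,y}.
\]
Equality holds throughout, so the path has no third edge. Hence $z=y$ and $\tau(e,e^+)=D_{u,y}-1$.

Now let $f=xv$. Then $\tau(e,f)\ge D_{u,v}-1\ge D_{u,y}-1=\tau(e,e^+)$. So the difference $\tau(e,f)-\tau(e,e^+)$ lies in $\{0,\dots,\Delta-1\}$. It is congruent to $\lambda(f)-\lambda(e^+)$, and therefore equals $\delta(e^+,f)$. The second identity follows in the same way from the last two edges of a fastest $y'$--$u$ path.
\end{proof}

\subsubsection{Guessing an order}

We \emph{link} the following pairs of edges:
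\begin{itemize}
\item any two incident pendant edges;
\item the two core edges at any vertex of $V(H)\setminus U$;
\item $e$ with $e^+$ and $e$ with $e^-$, for any pendant edge $e$ with an endpoint in $H$.
\end{itemize}
By Observation~\ref{obs:bridge} and Lemmas~\ref{lem:two} and~\ref{lem:pendant}, the matrix $D$ determines the difference modulo $\Delta$ between the labels of two linked edges.

Call the connected components of the link relation \emph{classes}. Every class contains an edge of~$I$. Indeed, from a pendant edge we can follow links through its tree to a core edge, and from a core edge we can follow links along a shortest path in $H$ to $U$. In each class we choose one edge of $I$ as its \emph{anchor}. Let $A\subseteq I$ be the set of anchors, and let $\alpha(e)$ be the anchor of the class of $e$. Summing differences along links, we compute numbers $a(e)$ such that every realization $\lambda$ satisfies
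\begin{equation}\label{eq:a}
\lambda(e)\equiv\lambda(\alpha(e))+a(e)\qquad\text{for all }e\in E.
\end{equation}

The \emph{order} of $\lambda$ records, for all $e,f\in I$, whether $\lambda(e)$ is smaller than, equal to, or larger than $\lambda(f)$. There are at most $r^r$ orders. Knowing the order lets us express all travel delays without reduction modulo $\Delta$.

\begin{lemma}\label{lem:linear}
Given $D$, $\Delta$, and the order of a realization $\lambda$, we can compute in polynomial time integers $b(e,f)$ such that
\begin{equation}\label{eq:b}
\tau(e,f)=\lambda(\alpha(f))-\lambda(\alpha(e))+b(e,f)\qquad\text{for all incident edges }e,f.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi(e,f)=\lambda(\alpha(f))-\lambda(\alpha(e))$. We have to compute $\tau(e,f)-\varphi(e,f)$. In the first two cases we also compute $\delta(e,f)-\varphi(e,f)$, and we allow $e=f$.

\emph{Case 1: $e$ and $f$ are in the same class.} Then $\varphi(e,f)=0$, and~\eqref{eq:a} determines both $\tau(e,f)$ and $\delta(e,f)$.

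\emph{Case 2: $e,f\in I$.} The number $\lambda(e)-\lambda(\alpha(e))$ lies strictly between $-\Delta$ and $\Delta$. We know its residue from~\eqref{eq:a} and its sign from the order, so we know it exactly. The same holds for $f$. Hence we know $\lambda(f)-\lambda(e)-\varphi(e,f)$. Each of $\tau(e,f)$ and $\delta(e,f)$ is either $\lambda(f)-\lambda(e)$ or $\lambda(f)-\lambda(e)+\Delta$, and the order tells us which.

Case 1 covers two incident pendant edges. Two core edges at a vertex $x$ are covered by Case~1 if $x\notin U$, and by Case~2 if $x\in U$. One case remains.

\emph{Case 3: a pendant edge $e$ and a core edge $f$ meet.} Since $e$, $e^+$, and $e^-$ have the same anchor, Lemma~\ref{lem:pendant} gives, in its notation,
\begin{align*}
\tau(e,f)-\varphi(e,f)&=D_{u,y}-1+\bigl(\delta(e^+,f)-\varphi(e^+,f)\bigr),\\
\tau(f,e)-\varphi(f,e)&=D_{y',u}-1+\bigl(\delta(f,e^-)-\varphi(f,e^-)\bigr).
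\end{align*}
The terms in parentheses concern core edges at a common vertex, so they are already known.
\end{proof}

\subsubsection{Finding a realization}

Suppose that $D$ has a realization $\lambda$, and let $b$ be computed from its order. For $z\in\mathbb Z^A$, define a labeling $\lambda_z$ by $\lambda_z(e)\equiv z_{\alpha(e)}+a(e)$. Consider the inequalities
\begin{equation}\label{eq:delay}
1\ \le\ z_{\alpha(f)}-z_{\alpha(e)}+b(e,f)\ \le\ \Delta
\end{equation}
for all incident edges $e,f$, and
\begin{equation}\label{eq:path}
1+z_{\alpha(e_p)}-z_{\alpha(e_1)}+\sum_{i=1}^{p-1}b(e_i,e_{i+1})\ \ge\ D_{u,v}
\end{equation}
for all $u\neq v$ and all $u$--$v$ paths with edges $e_1,\dots,e_p$.

By~\eqref{eq:a} and~\eqref{eq:b}, we have $b(e,f)\equiv a(f)-a(e)$. So if $z$ satisfies~\eqref{eq:delay}, then the middle term of~\eqref{eq:delay} is the travel delay from $e$ to $f$ under $\lambda_z$. By telescoping, the left side of~\eqref{eq:path} is then the duration of the path under $\lambda_z$.

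Call $z$ \emph{good} if it satisfies all these inequalities and, for all $u\ne v$, inequality~\eqref{eq:path} is tight for at least one $u$--$v$ path. If $z$ is good, then $\lambda_z$ realizes $D$. By~\eqref{eq:b}, the restriction of $\lambda$ to $A$ is good.

Every inequality above has the form $z_j-z_i\ge c$ with $i,j\in A$ and an integer $c$. For $i\neq j$, let $c_{i,j}$ be the largest such $c$, if there is one. Let $\Gamma(z)$ be the graph on $A$ in which $i$ and $j$ are adjacent if $z_j-z_i=c_{i,j}$ or $z_i-z_j=c_{j,i}$.

\begin{lemma}\label{lem:tight}
There is a good vector $z$ for which $\Gamma(z)$ is connected.
\end{lemma}

\begin{proof}
Choose a good $z$ such that $\Gamma(z)$ has as few components as possible, and suppose that $C\ne A$ is a component. Call an inequality \emph{crossing} if exactly one of its two variables is indexed by $C$. No crossing inequality $z_j-z_i\ge c$ is tight, since otherwise $c=c_{i,j}$ and $ij$ would be an edge of $\Gamma(z)$.

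Increase all $z_i$ with $i\in C$ simultaneously, in steps of one, until a crossing inequality becomes tight. This must happen: as $G$ is connected, there are incident edges $e,f$ with $\alpha(e)\in C$ and $\alpha(f)\notin C$, and for them the middle term of~\eqref{eq:delay} drops by one in each step. The slack of a crossing inequality is an integer and changes by one per step, so none of them is violated. All other inequalities keep their slack, and they include all those that were tight.

Thus the new vector is good. Its graph contains all edges of the old graph, as well as an edge leaving $C$. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We compute $A$, $\alpha$, and $a$, and fix an anchor $i_0$. For each of the at most $r^r$ orders, we do the following.
\begin{enumerate}
\item Compute the numbers $b(e,f)$ as in Lemma~\ref{lem:linear}, discarding the order if it contradicts~\eqref{eq:a}. Then list all paths of $G$ and compute the numbers $c_{i,j}$.
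\item Enumerate all spanning trees on $A$, together with a choice, for each tree edge $ij$, of one of the equations $z_j-z_i=c_{i,j}$ and $z_i-z_j=c_{j,i}$. Rooting the tree at $i_0$ shows that there are at most $(2r)^r$ possibilities.
\item For each possibility, compute the unique solution $z$ with $z_{i_0}=0$, and output $\lambda_z$ if it realizes~$D$.
\end{enumerate}
If nothing is output, we reject.

Every output has been tested, so it is a realization. Conversely, suppose that a realization exists, and consider the iteration for its order. Let $z$ be given by Lemma~\ref{lem:tight}. Subtracting $z_{i_0}$ from all coordinates affects no inequality, so we may assume that $z_{i_0}=0$. A spanning tree of $\Gamma(z)$, with its tight equations, is considered in step~2. Step~3 then recovers $z$ and outputs $\lambda_z$.

All numbers involved have polynomially many bits. Since $r<14k$, the running time is
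\[
r^r(2r)^r\,2^kN^{O(1)}=k^{O(k)}N^{O(1)}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We have derived the classification of~\cite{KMMS} from two elementary arguments. Few feedback edges leave only $O(k)$ labels free, and these can be shifted until tight constraints determine them. In contrast, seven vertices of large degree already suffice to encode satisfiability.

\paragraph{Further parameterizations.}
Theorem~\ref{thm:hard} shows that, unless $\mathrm P=\mathrm{NP}$, there is not even an XP algorithm for the vertex cover number, the tree-depth, or the pathwidth. The period in our reduction grows with the input, and by the algorithm of~\cite{EMW} this is unavoidable under the same assumption. Our results do not address the combination of treewidth and $\Delta$ suggested in~\cite{KMMS}.

\paragraph{Sharper bounds.}
We do not know whether the factor $k^{O(k)}$ can be lowered to $2^{O(k)}$. We have also not tried to determine the smallest vertex cover number for which \TGR\ is NP-hard.

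\end{document}
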